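\documentclass[aps,pre]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem*{teo*}{Theorem}
\newcommand{\Sr}{\mathcal{S}_{\rho}}

\begin{document}

\title{MUPO-free Mushrooms: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mushroom billiard with a circular hat usually has infinitely many marginally unstable periodic orbits (MUPOs). Dettmann and Georgiou showed that the hat has none for a set of stem widths of measure zero, and gave a sufficient condition for this in terms of continued fractions. We give a short proof, for hats of every angle, including the fact that the set has Hausdorff dimension one. One application of the mean value theorem shows that the leading order Diophantine inequality holds for every MUPO, so that no remainder has to be bounded and no orbit has to be checked numerically. For wide stems, a concavity argument shows that a hat is MUPO-free as soon as no convergent gives a MUPO. The known explicit example and the two suprema $1/\sqrt2$ and $4/\sqrt{16+\pi^2}$ then follow in a few lines each.
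\end{abstract}
\maketitle

\section{INTRODUCTION}

In a billiard \cite{Tab05} a point mass travels freely inside a table and bounces elastically off its edge, so that the shape of the table alone decides whether the motion is regular or chaotic. Bunimovich's mushroom \cite{Bun01}, a circular `hat' standing on a narrower `stem', supports both kinds of motion with a smooth border between them. Its chaotic region may nevertheless contain periodic orbits which never leave the hat. These marginally unstable periodic orbits (MUPOs) detain nearby trajectories for long times, an effect known as stickiness.

Altmann, Motter and Kantz \cite{AMK05} found the range of stem widths for which a given orbit is a MUPO, and proposed looking for MUPOs among the convergents of a continued fraction. Almost every width gives infinitely many of them \cite{Alt07,AFMKR08}. Dettmann and Georgiou \cite{DG11} then showed that on a set of widths of measure zero there are none. They gave a sufficient condition and an explicit example, and found the suprema of the MUPO-free and of the finitely sticky irrational widths. Their argument expands the MUPO condition for long periods and controls the error by four remainder estimates (\cite{DG11}, Appendix A). Short periods are checked numerically, up to $95$ in the example. Wide stems also require solving the recurrences for the convergents and examining all intermediate convergents. Dettmann \cite{Det16} later studied the stickiness which remains when there are no MUPOs. Another characterization of the MUPO-free set is due to Bunimovich \cite{Bun14}; we know that paper only through its description in \cite{Det16}.

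Here we prove these results of \cite{DG11} with no remainder estimates, numerical checks or intermediate convergents. We derive the MUPO condition and observe that the corrections to its leading order form can only make it harder to satisfy (section II A). This gives the main theorem on the MUPO-free set (section II B). The example and the suprema are then obtained from an exact reduction to convergents (section II C). Apart from the basic identities for continued fractions, we quote only Legendre's criterion and, for the value of the Hausdorff dimension, Jarn\'{\i}k's theorem. Both facts are also used in \cite{DG11}. The survival probabilities of open mushrooms, which form a separate part of \cite{DG11}, are not considered. Section III summarizes the argument.

\section{MUPOS IN CLOSED MUSHROOMS}

\subsection{LOCATING THE MUPOS}

We work throughout with the generalized mushroom of \cite{DG11}. Its hat is a sector of the unit disc with angle $\omega=\alpha\pi$, where $0<\alpha<1$. The opening to the stem is the closed segment of length $\rho\in(0,1)$ which runs from the centre along one straight side. The ordinary semicircular mushroom, folded along its axis, is the case $\alpha=\frac12$. A MUPO is a periodic orbit in the hat which comes within distance $\rho$ of the centre (equality allowed) but never touches the opening. Put
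\begin{equation}\label{def}
b=\frac{1}{2\alpha},\qquad
\xi=\frac{\arccos\rho}{\omega}\in(0,b),\qquad
K=\frac{\omega}{2}\cot\omega\xi=\frac{\alpha\pi\rho}{2\sqrt{1-\rho^{2}}}.
\end{equation}

We first recall the unfolding used in \cite{AMK05,Det16}. Reflect the hat repeatedly in its straight sides, letting the polar angle range over $\mathbb{R}$. The copies of the opening lie at polar angles in $2\omega\mathbb{Z}$. An orbit which misses the centre becomes a chain of equal chords, each subtending an angle $2\omega x$ with $0<x<b$. The chords lie at distance $\cos\omega x$ from the centre, which is at most $\rho$ exactly when $x\geq\xi$. In that case the part of a chord within distance $\rho$ of the centre subtends the angle $2\omega h(x)$, where
\begin{equation}\label{hole}
h(x)=\frac1\omega\arccos\frac{\cos\omega x}{\rho}.
\end{equation}
Measure polar angles in units of $2\omega$, modulo one. The midpoints of successive chords then advance by $x$, and a chord touches the opening exactly when its midpoint lies in a fixed closed arc of length $h(x)$. The orbit is periodic when $x=p/q$ with $p,q$ coprime positive integers. Its $q$ equally spaced midpoints can be placed outside the arc if and only if $qh(p/q)<1$. As usual we count all orbits with the same $x$ as one, so the set of MUPOs is
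\begin{equation}\label{mupo}
\Sr=\Big\{\frac pq\in[\xi,b):\ qh\Big(\frac pq\Big)<1\Big\}
=\Big\{\frac pq\in[\xi,b):\ \rho\cos\frac{\omega}{q}<\cos\frac{\omega p}{q}\Big\}.
\end{equation}
This is condition (6) of \cite{DG11}. If $\xi$ is rational it belongs to $\Sr$, so from now on we take $\xi$ irrational.

Since $\rho=\cos\omega\xi$, the last inequality in \eqref{mupo} can be written
\begin{equation*}
\cos\omega\xi-\cos\frac{\omega p}{q}<2\rho\sin^{2}\frac{\omega}{2q}.
\end{equation*}
By the mean value theorem the left side equals $\omega(p/q-\xi)\sin\omega y$ for some $y\in(\xi,p/q)$. Hence $p/q\in(\xi,b)$ is a MUPO if and only if
\begin{equation}\label{exact}
q^{2}\Big(\frac pq-\xi\Big)<K\cdot\frac{\sin\omega\xi}{\sin\omega y}\cdot\left(\frac{\sin(\omega/2q)}{\omega/2q}\right)^{2}.
\end{equation}
Both factors after $K$ are less than one, the first because $0<\omega\xi<\omega y<\pi/2$. Therefore \emph{every} MUPO, however short, satisfies
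\begin{equation}\label{key}
0<\frac pq-\xi<\frac{K}{q^{2}}.
\end{equation}
This replaces Appendix A of \cite{DG11} and the numerical check which accompanies it.

\subsection{REMOVING THE MUPOS}

Write $\xi=[a_0;a_1,a_2,\ldots]$, with convergents $A_n/B_n$ and complete quotients $\zeta_n=[a_n;a_{n+1},\ldots]$. Our aim in this section is the following result of \cite{DG11}; part (b) goes back to \cite{Alt07,AFMKR08}.

\begin{teo*}
Fix $\alpha\in(0,1)$ and let $\mathcal{F}=\{\rho\in(0,1):\Sr=\emptyset\}$.
\begin{enumerate}
\item[(a)] We have $\rho\in\mathcal F$ whenever $\xi$ is irrational and
\begin{equation}\label{cond}
K\leq\frac{1}{a_{n+1}+2}\qquad\text{for every odd $n\geq1$ with }\frac{A_n}{B_n}<b.
\end{equation}
\item[(b)] The set $\Sr$ is infinite for almost every $\rho$, so $\mathcal F$ has Lebesgue measure zero.
\item[(c)] The set $\mathcal F$ is uncountable and has Hausdorff dimension one.
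\end{enumerate}
\end{teo*}

Condition (15) of \cite{DG11} asks that $K$ plus a positive remainder be less than $1/(\wp+2)$, where $\wp=\max a_{2n}$. It therefore implies \eqref{cond}.

\subsubsection{\textbf{Sufficient Condition}}

We use the following standard facts \cite{Khi97}. The odd convergents decrease to $\xi$ and the even ones increase to it. With $(A_{-1},B_{-1})=(1,0)$,
\begin{equation}\label{cf}
B_{n+1}=a_{n+1}B_{n}+B_{n-1},\qquad A_nB_{n-1}-A_{n-1}B_n=(-1)^{n-1},\qquad
\xi=\frac{\zeta_{n+1}A_n+A_{n-1}}{\zeta_{n+1}B_n+B_{n-1}}.
\end{equation}
Finally, any reduced fraction with $|p/q-\xi|<1/(2q^2)$ is a convergent (Legendre's criterion).

For odd $n\geq1$ let $K_n=B_n^2(A_n/B_n-\xi)$. By \eqref{cf},
\begin{equation}\label{Kn}
a_{n+1}<\frac{1}{K_n}=\zeta_{n+1}+\frac{B_{n-1}}{B_n}<a_{n+1}+\frac{1}{a_{n+2}}+\frac{1}{a_n}\leq a_{n+1}+2.
\end{equation}
With \eqref{key} in hand we can conclude as in \cite{DG11}. Assume \eqref{cond}. It applies to all large odd $n$, so $K\leq\frac13$. By \eqref{key} and Legendre's criterion, a MUPO would be an odd convergent $A_n/B_n<b$ with $K_n<K$. But \eqref{Kn} and \eqref{cond} give $K_n>K$. This proves (a).

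The restriction $A_n/B_n<b$ in \eqref{cond} matters. For $\alpha=\frac12$ we have $K=\frac\pi4\tan\frac{\pi(1-\xi)}{2}>1-\xi$. Thus \eqref{key} is always solved by the fraction $1/1$, which describes a diameter and is not a MUPO. Without the restriction, no semicircular mushroom would satisfy \eqref{cond}.

\subsubsection{\textbf{Measure of the MUPO-free Set}}

Along the odd convergents both factors after $K$ in \eqref{exact} tend to one. Hence
\begin{equation}\label{inf}
\liminf_{n\ \mathrm{odd}}K_n<K\quad\Longrightarrow\quad\Sr\text{ is infinite}.
\end{equation}
By \eqref{Kn} this applies whenever $a_2,a_4,\ldots$ are unbounded. That is so for almost every $\xi$, by the following classical argument. Fix an integer $M\geq2$, an odd $n$ and the values $a_0,\ldots,a_n$, and put $\beta=B_{n-1}/B_n$. The distance from $\xi$ to $A_n/B_n$ is $B_n^{-2}(\zeta_{n+1}+\beta)^{-1}$, where $\zeta_{n+1}$ ranges over $(1,\infty)$. The proportion of these $\xi$ with $a_{n+1}\geq M$ is therefore $(1+\beta)/(M+\beta)\geq1/M$. So for each $a_0$ the set on which $a_2,a_4,\ldots,a_{2k}<M$ has measure at most $(1-1/M)^k$, which tends to zero. Taking the union over $M$ and $a_0$, and noting that $\xi\mapsto\rho$ is a diffeomorphism of $(0,b)$ onto $(0,1)$, we obtain (b).

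\subsubsection{\textbf{Dimension of the MUPO-free Set}}

Fix $M\geq2$ and let $c_1,c_2,\ldots$ be any sequence in $\{1,\ldots,M\}$. Since $K\to0$ as $\xi\to b$, there is a $\delta\in(0,b)$ such that $K\leq1/(M+2)$ for $\xi\in(b-\delta,b)$. For the semicircular mushroom $b=1$, and we take $\xi=[0;1,N,c_1,c_2,\ldots]$ with a fixed $N>1/\delta$. The first odd convergent is $1/1=b$, so \eqref{cond} involves only the $c_i$, and it holds.

Other hats are treated in the same way. If $b$ is rational, choose its expansion $[b_0;b_1,\ldots,b_n]$ with $n$ odd, and fix $N$ large. If $b=[b_0;b_1,\ldots]$ is irrational, fix a large odd $n$ and put $N=b_{n+2}+1$. In either case all the numbers
\begin{equation}\label{family}
\xi=[b_0;b_1,\ldots,b_n,N,c_1,c_2,\ldots]\quad(b\in\mathbb Q),\qquad
\xi=[b_0;b_1,\ldots,b_{n+1},N,c_1,c_2,\ldots]\quad(b\notin\mathbb Q)
\end{equation}
lie in $(b-\delta,b)$. Their odd convergents of index at most $n$ are those of $b$, and so are at least $b$. Again \eqref{cond} involves only the $c_i$, and all these uncountably many mushrooms are MUPO-free.

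Jarn\'{\i}k's theorem \cite{Jar28} states that the Hausdorff dimension of $E_M=\{[0;c_1,c_2,\ldots]:1\leq c_i\leq M\}$ tends to one as $M\to\infty$. The numbers \eqref{family} are the image of $E_M$ under a M\"obius map, and diffeomorphisms preserve dimension. Hence $\dim_H\mathcal F\geq\dim_HE_M$ for every $M$. This proves (c) and completes the proof of the theorem.

\subsection{WIDE STEMS}

\subsubsection{\textbf{Reduction to Convergents}}

When $K>\frac12$, solutions of \eqref{key} need not be convergents. We claim that it is still enough to test the convergents: \emph{for every $\alpha$ and every irrational $\xi$, each MUPO lies in the closed interval between two consecutive odd convergents, at least one of which is a MUPO.} Here $A_{-1}/B_{-1}=\infty$ counts as an odd convergent. The proof combines the concavity of $h$, used by Dettmann in his study of the survival probability \cite{Det16}, with Klein's picture of the convergents as the corners of a convex lattice polygon \cite{Kle95}.

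On $(\xi,b)$ the derivative
\begin{equation*}
h'(x)=\left(1-\frac{\sin^2\omega\xi}{\sin^2\omega x}\right)^{-1/2}
\end{equation*}
is decreasing and greater than one, and $h(b)=b$. Setting $h(x)=x$ for $x\geq b$ therefore makes $h$ concave on $[\xi,\infty)$. On the cone $p\geq\xi q\geq0$ define $H(p,q)=qh(p/q)$, extended continuously by $H(p,0)=p$. Concavity of $h$ gives
\begin{equation*}
H(su+tv)\geq sH(u)+tH(v)
\end{equation*}
for $u,v$ in the cone and $s,t\geq0$. A coprime pair in the cone is a MUPO if and only if $H<1$. For $p/q<b$ this is \eqref{mupo}, while for $p/q\geq b$ we have $H=p\geq1$.

Given a MUPO $p/q$, choose the odd $n\geq-1$ with $A_{n+2}/B_{n+2}\leq p/q<A_n/B_n$. Then $(p,q)=sv_n+tv_{n+2}$, where $v_k=(A_k,B_k)$ and $s,t\geq0$ are real. By \eqref{cf} the linear form $(p,q)\mapsto pB_{n+1}-qA_{n+1}$ equals one at both $v_n$ and $v_{n+2}$. So $s+t$ is a positive integer, and
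\begin{equation*}
1>H(p,q)\geq sH(v_n)+tH(v_{n+2})\geq\min\{H(v_n),H(v_{n+2})\},
\end{equation*}
which proves the claim.

By \eqref{key}, an odd convergent with $K_n\geq K$ is not a MUPO. Consequently
\begin{align}
K_n\geq K\text{ for all odd $n$ with }A_n/B_n<b\quad&\Longrightarrow\quad\Sr=\emptyset,\label{free}\\
K_n\geq K\text{ for all large odd }n\quad&\Longrightarrow\quad\Sr\text{ is finite}.\label{finite}
\end{align}
For \eqref{finite}, note that the claim keeps all MUPOs a fixed distance away from $\xi$, and \eqref{key} then bounds their denominators.

\subsubsection{\textbf{An Explicit Example}}

Take $\alpha=\frac12$ and $\rho=\cos\frac{(5+\sqrt2)\pi}{23}\approx0.64013$, the example of \cite{DG11}. Then $\xi=(10+2\sqrt2)/23=[0;1,1,3,\overline{1,4}]$, where the bar marks the period. The convergent $A_1/B_1=1$ is not below $b$. For odd $n\geq3$ we have $\zeta_{n+1}=\frac{1+\sqrt2}{2}<\frac{17}{14}$. Also $B_2/B_3=\frac27$, and $B_{n-1}/B_n\leq\frac14$ for odd $n\geq5$. Hence \eqref{Kn} gives $K_n>\frac23$ for all odd $n\geq3$. On the other hand $\xi>A_4/B_4=\frac59$ and $\tan\frac{\pi}{36}>\frac1{12}$, so
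\begin{equation*}
K<\frac\pi4\cot\frac{5\pi}{18}=\frac\pi4\cdot\frac{1-\tan\frac{\pi}{36}}{1+\tan\frac{\pi}{36}}<\frac{11}{14}\cdot\frac{11}{13}<\frac23.
\end{equation*}
By \eqref{free} this mushroom is MUPO-free.

\subsubsection{\textbf{The Widest MUPO-free Stems}}

For $\alpha=\frac12$ we next show that $\sup\mathcal F=1/\sqrt2$. If $\rho\geq1/\sqrt2$ then $\frac12\in\Sr$ by \eqref{mupo}. Conversely, take $\xi=[0;1,\overline{1,m}]$ with $m\geq8$. Then $\xi>\frac12$, so $K<\frac\pi4$. Again $A_1/B_1=b$, while for odd $n\geq3$ the bound \eqref{Kn} gives
\begin{equation*}
K_n>\frac{m}{m+2}\geq\frac45>\frac\pi4.
\end{equation*}
Thus $\Sr=\emptyset$ by \eqref{free}. As $m\to\infty$ we have $\xi\to\frac12$ and $\rho\to1/\sqrt2$.

\subsubsection{\textbf{The Widest Finitely Sticky Irrational Stems}}

Finally, for every $\alpha$,
\begin{equation*}
\sup\{\rho:\ \xi\notin\mathbb Q,\ \Sr\text{ is finite}\}=\rho_*,\qquad\text{where}\quad\rho_*=\frac{2}{\sqrt{4+\alpha^2\pi^2}}.
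\end{equation*}
For $\alpha=\frac12$ this is the value $4/\sqrt{16+\pi^2}$ of \cite{DG11}. Note that $K$ increases with $\rho$ and equals one at $\rho_*$. If $\rho>\rho_*$ then $K_n<1<K$ for all odd $n$, so $\Sr$ is infinite by \eqref{inf}. Given $\rho_0<\rho_*$, choose $m$ so that $K\leq m/(m+2)$ for all $\rho\leq\rho_0$. Consider the numbers $\xi$ with $a_n=m$ and $a_{n+1}=1$ for all large odd $n$. They are dense, because their initial partial quotients are arbitrary, and by \eqref{Kn} they have $K_n>m/(m+2)$ for all large odd $n$. By \eqref{finite} they give a dense set of $\rho\in(0,\rho_0)$ with $\Sr$ finite. Letting $\rho_0\to\rho_*$ finishes the proof.

\section{CONCLUSIONS}

The existence of MUPO-free mushrooms rests on the inequality \eqref{key}. It was previously used as an approximation for long orbits, but it holds for all of them, because both correction factors in \eqref{exact} are less than one. The sufficient condition, the measure and the dimension then follow from classical properties of continued fractions.

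For wide stems the only further ingredient is the concavity of the hole size \eqref{hole}. It shows that the search among convergents proposed in \cite{AMK05} is conclusive: when $\xi$ is irrational, a hat has no MUPOs, or finitely many, exactly when none, or finitely many, of the odd convergents of $\xi$ are MUPOs.

\end{document}
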